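\documentclass[12pt]{amsart}
\usepackage{amssymb, amscd, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{Projective planes in $PD_3$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an indecomposable, non-orientable $PD_3$-complex whose
fundamental group has infinitely many ends splits along projective planes,
and we find exactly which groups occur.
The complex is determined by its group, and is homotopy equivalent to a
closed 3-manifold if and only if the group is virtually a 3-manifold group.
The decomposition extends to $PD_3$-pairs with arbitrary boundary.
\end{abstract}

\maketitle

A compact 3-manifold can be simplified by cutting it along discs,
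2-spheres and two-sided projective planes.
Turaev showed that cutting along spheres is also possible for
$PD_3$-complexes: free factorizations of the fundamental group
come from connected sums \cite{Tu}.
There has been no such counterpart of the Projective Plane Theorem of
Epstein \cite{Ep}, on which the study of non-orientable 3-manifolds rests.
(See also \cite{Sw}.)

Suppose that $X$ is an indecomposable, non-orientable $PD_3$-complex and
that $\pi=\pi_1(X)$ has infinitely many ends.
Building on work of Crisp \cite{Cr00}, Hillman proved that the orientation
subgroup $\pi^+$ is torsion free, and that $\pi$ is the group of a finite
graph of groups with one-ended vertex groups $G_v$ and edge groups of
order 2 \cite{Hi17}.
He asked whether the vertices must have even valence, and whether an
involution can have infinite centralizer, and he raised the possibility
that $X$ is always homotopy equivalent to a 3-manifold.
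He later showed that if an involution has infinite centralizer then $\pi$
retracts onto $\Z\oplus\Z/2\Z$, and asked for a Projective Plane Theorem
for $PD_3$-complexes and pairs \cite[Questions 1--3]{Hi21}.

We shall call a finitely presentable group {\it antipodal\/} if it has
an orientable $PD_3$-group as a subgroup of index 2, it contains
involutions, and each involution generates its own centralizer.
Our main result is Theorem 12 in \S7:

{\it The complex $X$ splits along projective planes, one for each edge of
the graph. Each $G_v$ is antipodal, and the edge groups at $v$ represent
each conjugacy class of involutions of $G_v$ exactly once.
Every finite connected graph of groups with these properties occurs.
The abstract group $\pi$ determines the homotopy type of $X$, and $X$ is
homotopy equivalent to a closed $3$-manifold if and only if $\pi$ is
virtually a $3$-manifold group.}

\noindent It follows that the valences are even and the centralizers of
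involutions are finite.
We do not prove that $X$ is always homotopy equivalent to a manifold.
The theorem reduces this to Wall's question of whether $PD_3$-groups are
3-manifold groups, and we shall see that a substantial case of that
question cannot be avoided.

The tools are a realization theorem for $PD_3$-pairs with no condition on
the boundary (\S2), and a splitting theorem which follows from it by a
diagram chase (\S3).
These extend results of Turaev \cite{Tu}, Bleile \cite{Bl} and
Hillman \cite{Hi20}.
They apply to discs as well as to spheres and projective planes,
and in \S6 we decompose all $PD_3$-pairs.
In particular, orientable pairs are ``well-built'' in the sense of
\cite{Hi26}, where this is proved for aspherical pairs and
left open in general.

\section{notation and major cited results}

In a $PD_3$-pair $(X,B)$ the space $X$ is connected and finitely dominated.
We take $X$ to be a finite-dimensional complex and $B$ a closed surface,
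which may be empty or disconnected.
Let $\pi=\pi_1(X)$ and $\Lambda=\Z[\pi]$, and let $w$ be the orientation
character. If $G\leq\pi$ we put $G^+=G\cap\mathrm{Ker}(w)$, and $X^+$ is
the covering space with group $\pi^+$.
The boundary is {\it injective\/} if each component is $\pi_1$-injective.
If $M$ is a left $\Lambda$-module then $\overline{M}$ is the right module
with $mg=w(g)g^{-1}m$, and $\Z^w=\overline\Z$.
We ignore signs in diagrams which involve connecting homomorphisms.

Using mapping cylinders, we regard $B$ as a subcomplex of $K=K(\pi,1)$.
The fundamental class has an image $\mu\in H_3(K,B;\Z^w)$,
and we say that $(X,B)$ {\it realizes\/} $(K,B,w,\mu)$.
Glueing $PD_3$-pairs along subsurfaces of their boundaries gives
$PD_3$-pairs \cite{Wa}.
We say that $X$ {\it splits along\/} a compact surface $S$ if it is homotopy
equivalent rel $B$ to a union $Y\cup(S\times I)$, where $Y$ is a finite
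disjoint union of $PD_3$-pairs and $S\times\partial I\subseteq\partial Y$.

A group is {\it indecomposable\/} if it is not a proper free product.
Following \cite{Hi17}, we call a finite connected graph of groups
$(\mathcal{G},\Gamma)$ {\it admissible\/} if its vertex groups are finite or
one-ended, its edge groups are finite and nontrivial, and the group of
each edge other than a loop is a proper subgroup of both adjacent vertex
groups.
Every finitely presentable indecomposable group other than $\Z$ is the
fundamental group $\pi\mathcal{G}$ of such a graph of groups
\cite[VI.6.3]{DD}.
When a finitely presentable group splits over finite subgroups
the vertex groups are finitely presentable.
All actions on trees are without inversions.
If $V$ is a $\pi$-set then $\Delta(V)$ is the kernel of the augmentation
$\Z[V]\to\Z$.

We shall use the following results.
\begin{enumerate}[(A)]
\item(Crisp \cite{Cr00})
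{\sl An indecomposable orientable $PD_3$-complex is aspherical or has
virtually free fundamental group. In the group of any $PD_3$-complex,
elements of prime order with infinite centralizer reverse the orientation.}

\item(Hillman \cite{Hi12,Hi17})
{\sl If $X$ is an indecomposable, non-orientable $PD_3$-complex then $\pi^+$
is torsion free. If also $\pi$ is virtually free then
$X\simeq S^2\tilde\times S^1$ or $RP^2\times S^1$.}

\item(the Algebraic Loop Theorem \cite{Cr07})
{\sl If the boundary of a $PD_3$-pair $(X,B)$ is not injective then some
essential simple closed curve on $B$ is null-homotopic in $X$.}

\item(the Almost Stability Theorem \cite[III.8.5]{DD})
{\sl If $\mathcal{E}$ is a $\pi$-set with finite stabilizers then each
$\pi$-stable almost equality class of functions $\mathcal{E}\to\Z$
is the vertex set of a $\pi$-tree with finite edge stabilizers.}

\item
{\sl If $G$ has a subgroup of finite index which is the group of a closed
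aspherical $3$-manifold then $G$ acts properly, cocompactly and locally
linearly on a contractible $3$-manifold without boundary.}
\end{enumerate}
It is enough to know (C) when $B$ is aspherical, since we may cap off the
spheres and double along the projective planes.
We shall apply (D) to affine $\pi$-spaces (torsors) over $\Z[\mathcal{E}]$.
Each of these is isomorphic to a stable almost equality class,
since $H^1(\pi;\Z^{\mathcal{E}})=0$, by Shapiro's Lemma.

[Statement (E) combines several theorems.
We may take the subgroup $H=\pi_1(N)$ to be normal and $N$ to be orientable.
By geometrization \cite{BBBMP}, $N$ is hyperbolic, Haken or Seifert fibred.
If it is not Seifert fibred then $H$ has trivial centre, and the image of
$G$ in $Out(H)$ is realized by an action on $N$, by Mostow rigidity or
by \cite{Zi}. The lifts of this action form the quotient of $G$ by the
finite group $C_G(H)$.
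If $N$ is Seifert fibred then either $G$ is virtually nilpotent,
or it has an infinite cyclic normal subgroup with quotient acting properly
and cocompactly on $\mathbb{H}^2$ \cite{Ke}.
In both cases the Seifert construction \cite{KLR} gives the action.]

\section{realization}

The first lemma is due to Hendriks \cite{He} when $B$ is empty,
and to Bleile \cite{Bl} when $B$ is aspherical.
The usual obstruction argument works for any boundary.

\begin{lemma}
Two $PD_3$-pairs $(X,B)$ and $(Y,B)$ which realize the same
$(K,B,w,\mu)$ are homotopy equivalent rel $B$.
\end{lemma}

\begin{proof}
We may assume that $B$ is nonempty.
Replace $Y\to K$ by a fibration.
The fibre is simply connected, and there is a section over $B$.
Let $o\in H^3(K,B;\pi_2(Y))$ be the primary obstruction to extending it.
The pullback of $o$ to $(Y,B)$ is 0, and so $o\frown\mu=0$.
Hence the pullback to $(X,B)$ is 0, by duality.
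The higher obstruction groups of $(X,B)$ vanish, and so there is a map
$f:X\to Y$ over $K$ which is the identity on $B$.
It has degree 1, since $B$ is nonempty.
It induces isomorphisms on $\pi_1$, and so on $H^i(-,B;\Lambda)$
for $i\leq1$.
By duality it induces isomorphisms on $H_2$ and $H_3$ of the universal
covers. Thus it is a homotopy equivalence.
\end{proof}

The construction in the next theorem is modelled on that of Turaev.
We replace his condition on stable modules by two conditions on cap
products, which behave well in exact sequences.

\begin{theorem}
Let $\pi$ be finitely presentable, let $B\subset K=K(\pi,1)$ be a closed
surface, and let $w:\pi\to\{\pm1\}$ restrict to $w_1(B)$.
Let $\mu\in H_3(K,B;\Z^w)$ be a class whose boundary is a fundamental class
of $B$.
Then $(K,B,w,\mu)$ is realized by a $PD_3$-pair if and only if,
for every left $\Lambda$-module $M$,
\begin{enumerate}[(a)]
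\item $\frown\mu:H^1(K,B;M)\to H_2(K;\overline{M})$ is onto; and
\item $\frown\mu:H^2(K,B;M)\to H_1(K;\overline{M})$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary, since $X\to K$ is 2-connected.

Suppose that they hold.
We may assume that $K$ contains a finite 2-complex $L\supseteq B$
with $\pi_1(L)=\pi$.
The group $H_3(K,B;\Z^w)$ embeds in
$H_3(K,L;\Z^w)=\Z^w\otimes_\Lambda\pi_3(K,L)$,
and so $\mu$ is represented by an element $\xi\in\pi_3(K,L)$.
Let $g_1,\dots,g_n$ generate $\pi$.
Wedge $n$ balls $b_i$ onto $K$ and their boundary spheres onto $L$,
and add $\Sigma(g_i-w(g_i))b_i$ to $\xi$.
This does not change the class represented.
Let $X_0=L\cup e^3$, where the cell is attached and mapped to $K$ by $\xi$.
Then $e^3$ defines a class $[X_0]\in H_3(X_0,B;\Z^w)$ with image $\mu$.

Write $H^i(M)=H^i(X_0,B;M)$ and $H_i(M)=H_i(K;\overline{M})$, and let
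$\theta:H^i(M)\to H_{3-i}(M)$ be given by cap product with $[X_0]$.
The coefficients of $\partial e^3$ lie in the kernel of $\Lambda\to\Z^w$,
and generate it as a right ideal, since they include the $g_i-w(g_i)$.
Hence $\theta$ is an isomorphism when $i=3$.
It is onto when $i=1$, by (a).
Let $R(M)$ be its kernel when $i=2$, and let $P$ be the right module
$R(\Lambda)=H^2(\Lambda)$.

We shall show that $P$ is finitely generated and projective.
An exact sequence $0\to N\to\Phi\to M\to0$ with $\Phi$ free gives a diagram
\[
\begin{array}{ccccccccc}
H^1(M)&\to&H^2(N)&\to&H^2(\Phi)&\to&H^2(M)&\to&H^3(N)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H_2(M)&\to&H_1(N)&\to&0&\to&H_1(M)&\to&H_0(N)
\end{array}
\]
with exact rows.
As the last vertical map is an isomorphism, $R(M)$ is the image of
$H^2(\Phi)=R(\Phi)$.
As the first is onto, $H^2(N)$ is the sum of $R(N)$ and the image of
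$H^1(M)$.
Therefore $R(N)\to R(\Phi)\to R(M)\to0$ is exact.
Since $X_0$ is finite and $H_1(M)=H_1(X_0;\overline{M})$,
the functor $R$ commutes with direct sums and products.
On applying $R$ to a free presentation of $M$ we see that
$R(M)\cong P\otimes_\Lambda M$.
Since this functor commutes with products, $P$ is finitely presentable.

Let $\Pi=\pi_2(X_0)$. There is an exact sequence
\[
H^2(K,B;M)\to H^2(M)\to\Hom_\Lambda(\Pi,M),
\]
in which the second map is evaluation on spheres.
By (b), evaluation is injective on $R(M)$.
Hence $R$ preserves monomorphisms, and so $P$ is flat, and therefore
projective.
Let $Q=\Hom_\Lambda(P,\Lambda)$, so that $R(M)=\Hom_\Lambda(Q,M)$.
The natural monomorphism $R(M)\to\Hom_\Lambda(\Pi,M)$ is induced by
a homomorphism $\Pi\to Q$, which must be onto. Let $s$ be a section.

Let $\Phi$ now be free of countably infinite rank.
Then $Q\oplus\Phi$ is free.
Wedge 2-spheres onto $X_0$, indexed by a basis of $\Phi$,
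and attach 3-cells along the images of a basis under
$s\oplus1:Q\oplus\Phi\to\Pi\oplus\Phi$.
Let $X$ be the resulting complex, and $[X]$ the image of $[X_0]$.
The map to $K$ extends over $X$.
The complex $C_*(X,X_0;\Lambda)$ is chain homotopy equivalent to $Q$,
concentrated in degree 3, and so $X$ is finitely dominated.
The coboundary $H^2(\Lambda)\to H^3(X,X_0;\Lambda)=\Hom_\Lambda(Q,\Lambda)$
is an isomorphism, by the choice of $s$.
Hence $H^2(X,B;\Lambda)=0$ and $H^3(X,B;\Lambda)\cong H^3(\Lambda)$.

Replace the equivariant chain complexes by finite projective complexes.
Cap product with $[X]$ gives chain maps
\[
f:C^{3-*}(X,B)\to C_*(X)\quad\text{and}\quad f':C^{3-*}(X)\to C_*(X,B),
\]
which are dual to each other, up to chain homotopy.
We have shown that $H_i(f)$ is an isomorphism for $i\leq1$.
So is $H_i(f')$, by duality in $B$ and the Five Lemma.
Thus the mapping cones $D_*$ and $D'_*$ have no homology in degrees $\leq1$.
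Since $D'_*\simeq D^{4-*}$, each is equivalent to a projective module
concentrated in degree 2.
The map from $D_*$ to the suspension of $C^{3-*}(X,B)$ is 0 on homology,
since $H_1(f)$ is injective, and so it is null-homotopic.
Hence $f$ has a left homotopy inverse.
The same holds for $f'$, and so $f$ also has a right homotopy inverse.
Thus $(X,B)$ is a $PD_3$-pair.
\end{proof}

Conditions (a) and (b) are preserved on adding a 2-sphere to $B$.
Thus every pair may be punctured. By Lemma 1, capping off a boundary sphere
and then puncturing recovers the original pair.

\section{splitting}

Let $S$ be a finite disjoint union of discs, 2-spheres and projective planes.
Let $E$ be obtained from $S$ by enlarging each $S^2$ to $D^3$ and each
$RP^2$ to $RP^\infty$.
Suppose that $(X,B)$ realizes $(K,B,w,\mu)$, and that $K$ is a graph of spaces
\[
K=K'\cup(E\times I),\qquad K'\cap(E\times I)=E\times\partial I,
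\]
where the components of $K'$ are aspherical, the components of
$E\times\partial I$ are $\pi_1$-injective in $K'$, and
$B\cap(E\times I)=\partial S\times I$.
Let $\nu$ be the image of $\mu$ in
$H_3(K,K'\cup B;\Z^w)\cong H_2(E,\partial S;\Z^w)$.

\begin{theorem}
Suppose that $w$ is nontrivial on each projective plane in $S$, and that
the corresponding component of $\nu$ in $H_2(RP^\infty;\Z^w)=\Z/2\Z$ is
nonzero. Then $X$ splits along $S$, and the splitting induces the given
graph of groups decomposition of $\pi$.
\end{theorem}

\begin{proof}
The class $\nu$ is the image of a fundamental class $[S]$.
For projective planes this is the hypothesis, for spheres it is trivial,
and for discs it holds because $\partial\mu=[B]$.
A cellular chain representing $\mu$ has the form $c+z\times I$,
where $c$ lies in $K'$ and $z$ represents $\nu$.
After adding the boundary of a chain in $E\times I$ we may assume that $z=[S]$.
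Then $\partial c$ is a fundamental cycle for the closed surface
$B'=(B\cap K')\cup(S\times\partial I)$,
and $c$ defines a class $\mu'\in H_3(K',B';\Z^w)$.

Take coefficients in a $\Lambda$-module $M$, and let $J=B\cup(E\times I)$.
Since $E\setminus S$ has no cells of dimension $\leq2$,
we have $H^i(K,J)\cong H^i(K',B')$ for $i\leq2$.
Moreover $H^i(J,B)=H^i(E,\partial S)$ and $H_{i+1}(K,K')=H_i(E)$.
Cap product with $c+[S]\times I$ carries cochains which vanish on $J$ to
chains in $K'$, and so maps the cohomology sequence of $(K,J,B)$ to
the homology sequence of $(K,K')$:
\begin{equation}\tag{$*$}
\begin{array}{ccccccc}
H^{i-1}(E,\partial S)&\to&H^i(K,J)&\to&H^i(K,B)&\to&H^i(E,\partial S)\\
\downarrow{\scriptstyle\nu}&&\downarrow{\scriptstyle\mu'}&&
\downarrow{\scriptstyle\mu}&&\downarrow{\scriptstyle\nu}\\
H_{3-i}(E)&\to&H_{3-i}(K')&\to&H_{3-i}(K)&\to&H_{2-i}(E).
\end{array}
\end{equation}
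(The right hand square commutes without any hypothesis on $\nu$.)
By duality in $S$, cap product with $\nu$ is onto on $H^0(E,\partial S)$
and bijective on $H^1(E,\partial S)$.

Let $x\in H_2(K')$. Its image in $H_2(K)$ is $u\frown\mu$ for some $u$, by (a).
Then $u|_E\frown\nu=0$, so $u|_E=0$ and $u$ lifts to some $u'\in H^1(K,J)$.
The difference $x-u'\frown\mu'$ comes from $H_2(E)$,
and hence from $H^0(E,\partial S)$. Thus $\mu'$ satisfies (a).

Let $y\in H^2(K,J)$ be such that $y\frown\mu'=0$.
Its image in $H^2(K,B)$ is 0, by (b), and so $y=\delta t$ for some
$t\in H^1(E,\partial S)$.
Then $t\frown\nu$ comes from $H_2(K)$, and so is $u|_E\frown\nu$ for some
$u\in H^1(K,B)$, by (a). Hence $t=u|_E$ and $y=0$. Thus $\mu'$ satisfies (b).

A module over a subgroup of $\pi$ is a direct summand of the restriction of
the induced module. Therefore each component of $(K',B')$ satisfies (a) and
(b) for all coefficients, and is realized by a $PD_3$-pair, by Theorem 2.
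The union of these pairs with $S\times I$ realizes $(K,B,w,\mu)$,
and so Lemma 1 applies.
\end{proof}

For discs the required graph of spaces always exists.
The use of (D) below follows the treatment of direct summands of
augmentation modules in \cite[Chapter IV]{DD}.

\begin{theorem}
Let $(X,B)$ be a $PD_3$-pair and $\gamma$ a simple closed curve on $B$
which is null-homotopic in $X$.
Then $X$ splits along a disc with boundary $\gamma$.
\end{theorem}

\begin{proof}
Since $w(\gamma)=1$, the curve has a neighbourhood $\gamma\times I$ in $B$.
Let $\widetilde{B}$ be the preimage of $B$ in the universal cover
$\widetilde{X}$.
The group $\pi$ permutes the lifts of $\gamma$ simply transitively.
Let $\Omega$ be the set of components of their complement in $\widetilde{B}$,
and let $x,y\in\Omega$ lie on the two sides of one lift $\tilde\gamma$.
Counting each crossing of $g\tilde\gamma$ with weight $\pm g$ defines an
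equivariant $\Lambda$-valued 1-cocycle on $\widetilde{B}$.
It extends over $\widetilde{X}$, since
$H^2(X,B;\Lambda)\cong H_1(\widetilde{X};\Z)=0$.
Integrating the extension along paths gives an affine $\pi$-space $V$ over
$\Lambda$ and an equivariant map $\phi:\Omega\to V$ such that $\phi(y)$ is
the translate of $\phi(x)$ by $1\in\Lambda$.

By (D), $V$ is the vertex set of a $\pi$-tree whose edge set $\mathcal{E}$
has finite stabilizers. Hence $\Delta(V)\cong\Z[\mathcal{E}]$.
Let $\Theta$ be the graph with vertex set $V$ and with one edge from
$g\phi(x)$ to $g\phi(y)$ for each $g\in\pi$.
Its boundary map $\Lambda\to\Delta(V)$ has a left inverse,
given by subtraction in the affine space $V$.
Therefore $\Theta$ is a forest, and if $W=\pi_0(\Theta)$ then the cokernel
$\Delta(W)$ embeds in $\Z[\mathcal{E}]$.
The elements of augmentation 1 in $\Z[W]$ form an affine space over $\Delta(W)$,
and so $W$ embeds equivariantly in an affine $\pi$-space over $\Z[\mathcal{E}]$.
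By (D) again, $W$ is a set of vertices of a $\pi$-tree with finite edge
stabilizers.
Replace each vertex in $W$ by the corresponding component of $\Theta$.
The adjacent edges may be reattached equivariantly, since a finite group
acting on a tree fixes a vertex.
Now collapse all edges not in $\Theta$.
We obtain a $\pi$-tree $T$ with a single free orbit of edges,
and an equivariant map from $\Omega$ to its vertex set which takes
$x$ and $y$ to the ends of an edge.

Let $\widetilde{K}'$ be a free $\pi$-complex with contractible components,
indexed by the vertices of $T$.
The surface obtained from $\widetilde{B}$ by surgery on the lifts of $\gamma$
has components indexed by $\Omega$, and so maps equivariantly to
$\widetilde{K}'$, compatibly with the indexing.
We may assume that this map is an embedding.
On attaching a copy of $D^2\times I$ for each lift of $\gamma$
we get a tree of contractible spaces over $T$ which contains $\widetilde{B}$.
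Its quotient by $\pi$ is a model for $K$ to which Theorem 3 applies,
with $S=D^2$.
\end{proof}

\section{blocks}

A {\it block\/} is a $PD_3$-pair whose group has one end and whose boundary
is injective and contains no 2-sphere.
It is {\it projective\/} if its boundary is a nonempty union of
projective planes.
If $Y$ is a block let $\widehat{Y}$ be the result of coning off each
boundary sphere of the universal cover $\widetilde{Y}$.

\begin{lemma}
Let $Y$ be a block with group $G$.
Then $\widehat{Y}$ is contractible, each involution of $G$ generates its own
centralizer, and the projective planes in $\partial Y$ correspond bijectively
to the conjugacy classes of involutions.
If $Y$ is projective then $G$ is antipodal, and $\partial Y$ has
$2+2\beta_1(G^+)-4\beta_1(G)$ components.
\end{lemma}

\begin{proof}
The quotient $Z=\widehat{Y}/G^+$ is the $PD_3$-pair obtained by capping off
the boundary spheres of $Y^+$.
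Its boundary is injective and aspherical, and $G^+$ has one end,
so $H^i(Z,\partial Z;\Z[G^+])=0$ for $i\leq1$.
By duality, $\widehat{Y}$ is contractible.

The group $G$ acts freely away from the cone points, whose stabilizers have
order 2. The fixed point set of an involution is $\F_2$-acyclic,
by Smith theory, and so is a single cone point.
Thus there is an equivariant bijection between involutions and cone points,
which gives the next two assertions.

If $Y$ is projective then $G^+=\pi_1(Z)$ is an orientable $PD_3$-group,
and so $G$ is antipodal.
The number of boundary components is $\chi(\partial Y)=2\chi(Y)$.
Now $\beta_3(Y)=0$, while
$H_2(Y;\Q)\cong H^1(Y,\partial Y;\Q^w)\cong H^1(G;\Q^w)$
has dimension $\beta_1(G^+)-\beta_1(G)$. The formula follows.
\end{proof}

For manifolds this count is the Lefschetz formula, as used by Swarup in the
last section of \cite{Hi21}.

\begin{lemma}
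Projective blocks $Y$ and $Y'$ with the same group $G$ are homotopy
equivalent, by a map which restricts to a homeomorphism of the boundaries
and matches the components which correspond to the same class of involutions.
\end{lemma}

\begin{proof}
The orientation characters agree, since each gives the action of $G$ on
$H^3(G;\Z[G])\cong\Z$.
Choose fundamental classes so that $\widehat{Y}/G^+$ and $\widehat{Y}'/G^+$
determine the same generator of $H_3(G^+;\Z)$.
This orients the boundary spheres $S_\tau\subset\widetilde{Y}$ and
$S'_\tau\subset\widetilde{Y}'$, which are indexed by the involutions $\tau$.
For one $\tau$ in each conjugacy class choose a $\tau$-equivariant
homeomorphism $S_\tau\to S'_\tau$.
After composing with $\tau$, if necessary, it preserves the orientation.
These maps extend to an equivariant, orientation preserving identification of
$\partial\widetilde{Y}$ with $\partial\widetilde{Y}'$.
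Thus the blocks realize $(K,B,w,\mu)$ and $(K,B,w,\mu')$,
where $\partial\mu=\partial\mu'$.

Hence $\mu-\mu'$ is the image of some $\eta\in H_3(K;\Z^w)$.
The transfer of $\eta$ to $H_3(G^+;\Z)$ is the difference of the two
generators above, which is 0. Therefore $2\eta=0$.
On the other hand $H_3(Y;\Z^w)\cong H^0(Y,B;\Z)=0$, and so $H_3(K;\Z^w)$
embeds in $H_3(K,Y;\Z^w)=\Z^w\otimes_G\pi_2(Y)$.
Since $\widehat{Y}$ is contractible, $\pi_2(Y)$ is free abelian on the classes
$[S_\tau]$, and $g[S_\tau]=w(g)[S_{g\tau g^{-1}}]$.
Hence $\Z^w\otimes_G\pi_2(Y)$ is torsion free.
Thus $\eta=0$, and Lemma 1 applies.
\end{proof}

The next lemma should be compared with the Poincar\'e models for classifying
spaces of proper actions constructed by L\"uck \cite{Lu}.

\begin{lemma}
Every antipodal group $G$ is the group of a projective block.
\end{lemma}

\begin{proof}
Let $H$ be an orientable $PD_3$-subgroup of index 2.
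Then $H^i(G;\Z[G])$ is 0 if $i\not=3$, and is $\Z^w$ if $i=3$,
for some character $w$.
The set $\Omega$ of involutions is a finite union of conjugacy classes
\cite[IX.13.2]{Br}.
Let $E\subset K=K(G,1)$ be a disjoint union of copies of $RP^\infty$,
one for each class.
By the centralizer condition, the components of the preimage of $E$ in
$\widetilde{K}$ are indexed by $\Omega$.
Thus the only homology of $C_*=C_*(K,E;\Z[G])$ is $\Delta=\Delta(\Omega)$,
in degree 1.

The module $\Delta$ is $FP_\infty$, since $\Z$ and $\Z[\Omega]$ are.
Each involution fixes just one point of $\Omega$,
and so $\Delta$ is free over every finite subgroup.
The group $G$ acts with finite stabilizers on a finite-dimensional
contractible complex \cite[VIII.11.1]{Br},
and tensoring the cellular chains with $\Delta$ gives a free resolution of
$\Delta$ of finite length.
Hence $C_*$ is equivalent to a finite projective complex.
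If $i\geq2$ and $\Phi$ is free then $H^i(K,E;\Phi)=H^i(G;\Phi)$.
Therefore $H^2(K,E;\Phi)=0$, and we may take the complex to be 3-dimensional.
It follows that $H^3(K,E;M)\cong\Z^w\otimes_GM$ for all $M$.
This isomorphism is cap product with the class
$\mu\in H_3(K,E;\Z^w)\cong\Hom_G(\Z^w,\Z^w)$ corresponding to the identity.

Consider the long exact sequences for $0\to N\to\Phi\to M\to0$, with $\Phi$ free.
They show first that $\frown\mu:H^2(K,E;M)\to H_1(K;\overline{M})$ is an
isomorphism, for all $M$.
Since $H^1(K,E;M)$ maps onto $H^2(K,E;N)$ and
$H_2(K;\overline{M})\cong H_1(K;\overline{N})$, they then show that
$\frown\mu:H^1(K,E;M)\to H_2(K;\overline{M})$ is onto.

Let $C$ be the group of a component of $E$, and let $M=\Z[G/C]$.
Then $M$ is free over $H$, so $H^i(H;M)=0$ for $i\leq2$, and hence $H^2(G;M)=0$.
Since $\Z$ is a direct summand of $M|_C$, there is an element
$y\in H^2(C;M)\leq H^2(E;M)$ of order 2.
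Its coboundary $\delta y\in H^3(K,E;M)$ has order 2, and therefore so does
$\delta y\frown\mu\in\Z^w\otimes_C\Z$.
Hence $w|_C\not=1$.
As $\delta y\frown\mu$ is the image of $y\frown\partial\mu$,
the component of $\partial\mu$ in $H_2(C;\Z^w)$ is nonzero.

Let $B\subset E$ be the union of the projective planes.
We have shown that $\partial\mu$ is the image of $[B]$,
and so $\mu$ lifts to a class in $H_3(K,B;\Z^w)$ with boundary $[B]$.
Since $H^i(K,E;M)\cong H^i(K,B;M)$ for $i\leq2$ and all $M$,
Theorem 2 gives the block.
\end{proof}

\section{3-manifolds}

This is the only step which uses geometrization.

\begin{lemma}
Let $Y$ be a projective block whose group $G$ is virtually a $3$-manifold group.
Then $Y$ is homotopy equivalent rel boundary to a compact $3$-manifold.
\end{lemma}

\begin{proof}
Some subgroup of finite index in $G^+$ is the group of an orientable
3-manifold, which we may assume to be compact \cite{Sc}.
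As the subgroup has one end we may also assume that the manifold is
irreducible, and hence aspherical.
It is then closed, since its group has cohomological dimension 3.
By (E), $G$ acts properly, cocompactly and locally linearly on a contractible
3-manifold $U$.

The nontrivial finite subgroups of $G$ have order 2.
The fixed point set of an involution is an $\F_2$-acyclic submanifold
without boundary, on which the centralizer acts cocompactly.
It is therefore compact, and so is a point.
Delete an invariant family of small open balls around these points,
and let $N$ be the quotient of the remainder by $G$.
Then $N$ is a compact manifold, and is a projective block with group $G$.
Now apply Lemma 6.
\end{proof}

\section{$PD_3$-pairs}

We can now extend the theorem of \cite{Hi17} to pairs, and realize its graph
of groups by a splitting.

\begin{theorem}
Let $(X,B)$ be a $PD_3$-pair such that $\pi$ is indecomposable and $B$ is
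injective and contains no $2$-sphere.
Suppose that $X$ is non-orientable or that $B$ is nonempty.
Then $\pi^+$ is torsion free, and
\begin{enumerate}
\item if $\pi$ is virtually free then the pair is homotopy equivalent to
$S^2\tilde\times S^1$, $RP^2\times S^1$ or $RP^2\times I$;
\item otherwise, each admissible graph of groups for $\pi$ is induced by a
splitting of $X$ into blocks along a (possibly empty) family of
projective planes.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $B$ is nonempty, and let $DX$ be the double.
Then $\pi_1(DX)$ is the group of a graph of groups with two vertex groups
$\pi\not\cong\Z$ and nontrivial edge groups.
If it acts on a tree with trivial edge stabilizers then each conjugate of a
vertex group fixes a unique vertex, and adjacent ones fix the same vertex.
Hence $DX$ is indecomposable.
If it is orientable then its group contains the group of an aspherical closed
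surface, and so $DX$ is aspherical, by (A).
Together with (B), this shows that $\pi^+$ is torsion free in all cases.

Suppose that $\pi$ is virtually free. If $B$ is empty then (1) is given by (B).
Otherwise $B$ consists of $k\geq1$ projective planes, and $\pi^+$ is free,
of rank $r$, say.
Then $\pi_1(DX)^+$ is free of rank $2r+k-1$, and this must be 1, by (B).
Hence $\pi=\Z/2\Z$ and $k=2$.
As in Lemma 6, we may identify $B$ with the boundary of $RP^2\times I$ so
that the fundamental classes have the same boundary.
Since $H_3(\pi;\Z^w)=0$, Lemma 1 then gives (1).

Suppose now that $\pi$ is not virtually free, and that
$\pi\cong\pi\mathcal{G}$, with $(\mathcal{G},\Gamma)$ admissible.
The edge groups have order 2 and are orientation reversing.
Some vertex group is infinite, so a finite vertex group would properly contain
an edge group. This is impossible, and so all vertex groups have one end.
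The group of each component of $B$ is finite or one-ended,
and so is conjugate into a vertex group.
Thus there is a model $K=K'\cup(E\times I)$ as in \S3,
with one copy of $RP^\infty$ for each edge and with $B\subset K'$.

Let $C$ be an edge group, let $A=\F_2[\pi/C]$ and let $M=\Hom(A,\F_2)$.
For each vertex $v$ the module $A$ is free over $\F_2[G_v^+]$.
Since $G_v^+$ has one end, $H^i(G_v^+;A)=0$ for $i\leq1$, and so $H^1(G_v;A)=0$.
As $G_v$ is finitely presentable, $H_1(G_v;M)$ is dual to this group,
and so is also 0.
Therefore $H_2(K;M)\to H_1(E;M)$ is onto.
By (a) and the right hand square of $(*)$, so is
$\frown\nu:H^1(E;M)\to H_1(E;M)$.
But $H_1(C;M)\not=0$, since $\F_2$ is a direct summand of $M|_C$.
Hence the component of $\nu$ belonging to this edge is nonzero.
Theorem 3 now gives the splitting, and the pieces are clearly blocks.
\end{proof}

The hypotheses on the group and the boundary can be removed.

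\begin{theorem}
Every $PD_3$-pair may be obtained, up to homotopy equivalence, by attaching
$1$-handles to a finite disjoint union of pairs with injective boundary.
Every pair with injective boundary is a connected sum of pairs of the
following kinds:
\begin{enumerate}
\item $D^3$, $S^2\tilde\times S^1$, $RP^2\times S^1$ and $RP^2\times I$;
\item indecomposable orientable $PD_3$-complexes with virtually free group;
\item blocks, and unions of blocks along boundary projective planes.
\end{enumerate}
\end{theorem}

\begin{proof}
If the boundary is not injective then the pair splits along a disc with
essential boundary, by (C) and Theorem 4.
This reduces the sum of the numbers $\beta_1(F;\F_2)^2$, taken over the
boundary components $F$, and so the first assertion follows by induction.

If the boundary is injective then each boundary sphere gives a summand $D^3$.
The groups of the other components are conjugate into the factors of any free
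factorization of $\pi$, and so such a factorization is induced by a
connected sum, by Theorem 3 with $S=S^2$.
By Grushko's Theorem we may assume that $\pi$ is indecomposable,
and then (A) or Theorem 9 applies.
\end{proof}

A block with no projective plane in its boundary is aspherical, by Lemma 5.
Thus if $\pi$ has no orientation reversing involution then the pair is
well-built, in the sense of \cite{Hi26}.
We also obtain the relative Projective Plane Theorem sought in \cite{Hi21}.

\begin{cor}
Let $(X,B)$ be a $PD_3$-pair such that $\pi^+$ is torsion free.
Then $X$ splits along a finite family of $2$-spheres and projective planes
whose classes generate $\pi_2(X)$ as a $\Lambda$-module.
\end{cor}

\begin{proof}
The summands of type (2) are now $S^3$ or $S^2\times S^1$.
Hence $X$ is assembled along discs, spheres and projective planes from
blocks and copies of $S^3$ and $RP^2\times I$, all possibly punctured.
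In each piece $\pi_2$ is generated by the boundary spheres and projective
planes, by Lemma 5.
Parallel copies of these surfaces generate $\pi_2(X)=H_2(\widetilde{X};\Z)$,
by the Mayer--Vietoris sequence.
\end{proof}

\section{$PD_3$-complexes}

The main result follows on putting the pieces together.
A loop is counted twice among the edges at its vertex.

\begin{theorem}
Let $X$ be an indecomposable, non-orientable $PD_3$-complex whose group $\pi$
has infinitely many ends, and let $(\mathcal{G},\Gamma)$ be an admissible
graph of groups for $\pi$. Then
\begin{enumerate}
\item $X$ splits along projective planes, one for each edge,
into projective blocks $Y_v$ with groups $G_v$;
\item each $G_v$ is antipodal, the edge groups have order $2$, and the edges
at $v$ represent each conjugacy class of involutions of $G_v$ exactly once;
\item the valence of $v$ is $2+2\beta_1(G_v^+)-4\beta_1(G_v)$, and so is even;
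\item every $PD_3$-complex with group isomorphic to $\pi$ is homotopy
equivalent to $X$;
\item $X$ is homotopy equivalent to a closed $3$-manifold if and only if $\pi$
is virtually a $3$-manifold group, and this is so if and only if each $G_v$ is.
\end{enumerate}
Conversely, if a finite connected graph of groups satisfies $(2)$ then its
fundamental group is the group of such a complex.
\end{theorem}

\begin{proof}
By (B), $\pi$ is not virtually free, and so (1) follows from Theorem 9.
Lemma 5 then gives (2) and (3).

Let $X'$ be another $PD_3$-complex with group $\pi$.
It is indecomposable, and is non-orientable, by (A), since $\pi$ is neither
torsion free nor virtually free.
We may apply (1) to $X'$, with the same graph of groups.
The blocks $Y_v$ and $Y'_v$ are equivalent by a map which matches the boundary
components belonging to each end of each edge, by Lemma 6.
Since all self-homeomorphisms of $RP^2$ are isotopic, these maps extend to a
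homotopy equivalence $X\simeq X'$. This proves (4).

If $\pi$ is virtually a 3-manifold group then so are its subgroups $G_v$.
If each $G_v$ is, then each $Y_v$ may be replaced by a manifold, by Lemma 8,
and so $X$ is homotopy equivalent to a closed manifold. This proves (5).

Given a graph of groups which satisfies (2), take a projective block for each
vertex, by Lemma 7. Its boundary components correspond to the edges at that
vertex, by Lemma 5.
Glueing them in pairs gives a non-orientable $PD_3$-complex with group
$\pi\mathcal{G}$.
There is at least one edge, the edge groups have order 2 and the vertex groups
have one end. Hence this group is indecomposable and has infinitely many ends.
\end{proof}

For instance, $G=\Z^3\rtimes_{-1}\Z/2\Z$ is antipodal, with eight classes of
involutions. A finite connected graph underlies an example with all vertex
groups $G$ if and only if it is 8-valent.
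The group $G*_{\Z/2\Z}G$ satisfies all the conclusions of the main theorem of
\cite{Hi17}, but is not the group of a $PD_3$-complex.

\begin{cor}
Let $X$ be a $PD_3$-complex, and let $g\in\pi$ be a nontrivial element of
finite order with infinite centralizer.
Then $X$ has a connected summand $RP^2\times S^1$ whose group contains a
conjugate of $g$.
\end{cor}

\begin{proof}
The element $g$ and its centralizer lie in a conjugate of the group of an
indecomposable summand, and so we may assume that $X$ is indecomposable.
It is non-orientable, by (A), and is not aspherical.
If it is not homotopy equivalent to $RP^2\times S^1$ then $\pi$ has infinitely
many ends and $g^2=1$, by (B).
By part (2) of the theorem, at each vertex of the Bass--Serre tree fixed by $g$
there is exactly one edge fixed by $g$.
The fixed subtree is therefore a single edge.
The centralizer preserves this edge, and so is finite, contrary to hypothesis.
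\end{proof}

\begin{cor}
An indecomposable, non-orientable $PD_3$-complex is homotopy equivalent to a
closed $3$-manifold if and only if the finitely presentable orientable
$PD_3$-subgroups of its fundamental group are $3$-manifold groups.
\end{cor}

\begin{proof}
Necessity is clear.
For sufficiency, use (E) if $\pi$ has one end, (B) if it is virtually free,
and part (5) of the theorem otherwise.
\end{proof}

In part (5) it is enough that $\pi$ be quasi-isometric to the group of a
compact 3-manifold, by \cite{HL}.
If $\pi$ is word hyperbolic then so are the groups $G_v^+$, and their
boundaries are 2-spheres \cite{BM}.
A proof of Cannon's Conjecture, that such groups act geometrically on
$\mathbb{H}^3$, is presented in the preprint \cite{OAI}.
Granting that result, which is used nowhere else here,
$X$ is homotopy equivalent to a closed 3-manifold whenever $\pi$ is
word hyperbolic.

The following construction shows what an unconditional result would entail.

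{\it Example.}
Let $P$ be any orientable block with nonempty boundary.
There is a compact connected orientable irreducible 3-manifold $V$ with
incompressible boundary $\partial P\sqcup T^2$, by \cite{My}.
Let $F$ be the complement in $T^2$ of two small open discs with disjoint
closures, interchanged by $-1$.
Delete invariant balls around the eight fixed points of $-1$ on $F\times S^1$,
and let $W$ be the quotient, which is bounded by a torus and eight projective
planes.
Then $Y=P\cup V\cup W$ is a projective block, since capping off $Y^+$ gives a
union of aspherical spaces along $\pi_1$-injective aspherical surfaces.
Its double satisfies the hypotheses of Theorem 12, and $\pi_1(P)$ embeds in
$\pi_1(DY)$.
Thus if all the complexes of Theorem 12 are homotopy equivalent to manifolds
then the group of every aspherical orientable $PD_3$-pair with nonempty
injective boundary is a 3-manifold group.

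Is every antipodal group virtually a 3-manifold group?

\end{document}
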